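\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\overline{\mathbb{F}}_p}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{\operatorname{Bl}}

\title{Semiampleness over finite fields fails at ten points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many points of the plane must be blown up, over the algebraic
closure of a finite field, to obtain a nef divisor that is not semiample. The
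answer is ten in every characteristic. The examples are unions of two curves of
genus one on a blown-up del Pezzo surface, and we show that they do not move by
Totaro's obstruction method. Ten is also the least number of points supporting a
fat point ideal whose symbolic Rees algebra is not Noetherian.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the article $p$ is an arbitrary prime and the ground field is $k=\fp$.

A divisor is called semiample if some positive multiple of it is base point
free. Semiample divisors are nef. We are interested in the converse for blowups
of the plane,
\[ X=\Bl_{q_1,\ldots,q_r}\PP^2, \]
and more precisely in the least $r$ for which it can fail. Over every other
algebraically closed field this number is nine: one blows up nine points of a
smooth cubic so that its normal bundle has infinite order. Over $\fp$ numerically
trivial line bundles are torsion, and this construction is not available.

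Nef divisors on surfaces over $\fp$ are in fact often semiample. Artin
\cite{Artin} proved this for big divisors, and Ma\c{s}ek \cite{Masek} for curves
of canonical type (see also \cite[Theorem 2.1]{Totaro09}). Keel \cite{Keel03}
and Mumford asked whether every curve of self-intersection zero has a multiple
that moves. Totaro \cite{Totaro09} gave the first counterexamples. His curves
have genus two and lie on blowups of $\PP^1\times\PP^1$ at twelve points, which
have the Picard number of the plane blown up at thirteen. Sannai and Tanaka
\cite{ST} used them to construct non-Noetherian symbolic Rees algebras over
finite fields, and Kurano \cite{Kurano} found further examples on blowups of
singular toric surfaces. For $r\leq 9$ the anticanonical divisor is effective,
which forces nef divisors to be semiample. To our knowledge the least value of
$r$ had not been determined. We show that it is ten.

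We start with a del Pezzo surface $Y$ of degree one and blow up two points
$P_1,P_2$, with exceptional curves $E_1,E_2$. The data are chosen so that the
blowup $X$ contains curves
\[ D_1\sim -2K_Y-E_1-2E_2,\qquad D_2\sim -3K_Y-3E_1-E_2. \]
Here $D_1$ is an ordinary elliptic curve and $D_2$ is a nodal rational curve.
Both have self-intersection $-1$ and they meet once, so $C=D_1+D_2$ is nef and
$C^2=0$.

The main result is the following.

\begin{theorem}\label{thm-main}
Let $k=\fp$.
\begin{enumerate}
\item On a smooth projective rational surface of Picard number at most ten,
every nef divisor is semiample.
\item There are ten distinct points of $\PP^2$ whose blowup contains a nef curve
$C$ of arithmetic genus two such that $h^0(jC)=1$ for all $j\geq0$. In
particular, $C$ is not semiample.
\end{enumerate}
\end{theorem}

Part (1) follows from the results of Artin and Ma\c{s}ek, and we include a short
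proof only for completeness. The new statement is (2).

The theorem has a counterpart in commutative algebra. For distinct points
$q_1,\ldots,q_r$ of $\PP^2$ and positive integers $m_i$, consider the fat point
ideal $I=\bigcap I(q_i)^{m_i}$ and its symbolic Rees algebra
\[ R_s(I)=\bigoplus_{n\geq 0} I^{(n)},\qquad I^{(n)}=\bigcap I(q_i)^{nm_i}. \]
Finite generation of such algebras has been studied since Nagata \cite{Nagata}.

\begin{theorem}\label{thm-rees}
Let $k=\fp$. If $r\leq 9$, then $R_s(I)$ is a finitely generated $k$-algebra for
all points and multiplicities. For the ten points of Theorem~\ref{thm-main}, with
multiplicities $(5,\ldots,5,4,3)$, the ring $R_s(I)$ is not Noetherian.
\end{theorem}

The first assertion does not extend to the full Cox ring, which can be infinitely
generated for nine points over a finite field \cite{Totaro08}.

\begin{example}
Write $(d;m_1,\ldots,m_{10})$ for the class of a plane curve of degree $d$ with
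multiplicities $m_i$, using exponents for repetitions. In the plane model of $X$
the classes are
\[ D_1=(6;2^8,1,2),\qquad D_2=(9;3^8,3,1),\qquad C=(15;5^8,4,3). \]
Thus the only curve of degree $15j$ with multiplicities at least
$(5j,\ldots,5j,4j,3j)$ at the ten points is $j$ times the union of a sextic and a
curve of degree nine.
\end{example}

We follow Totaro in taking the order $n$ of the normal bundle of $C$ to be
divisible by $p$. A nonzero obstruction to trivializing $\cO(nC)$ on $2C$ then
propagates to all multiples, provided that Frobenius is injective on certain
cohomology groups. For our reducible curves these groups come from the point
$D_1\cap D_2$, and injectivity is automatic. The obstruction is detected by one
derivative at that point. We make it nonzero by varying a coefficient in the
equation of $Y$ that does not affect $C$ or its normal bundle. The computation
is the same for all $p$.

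Our divisor has degree zero on $D_1$ and $D_2$. We therefore do not answer the
harder question of Keel \cite{Keel03} whether a divisor of positive degree on
every curve of a smooth projective surface over $\fp$ is ample. We also make no
attempt to control the finite field over which the ten points are defined.

\section{Two curves of genus one}\label{sec-curves}

We first choose the curves that will become $D_1$ and $D_2$.

For $\alpha,\beta\in k$ with $\alpha\neq0$, set
\[ f=y^2+(\alpha+\beta t)y-t^3(t-1),\qquad b=3\beta^2+4\alpha\beta-3. \]
Let $T$ be the total space of $\cO_{\PP^1}(2)$, with charts $(t,y)$ and
$(t',z)=(1/t,y/t^2)$. The closure $\Gamma_1\subset T$ of $\{f=0\}$ is a double
cover of $\PP^1$ of arithmetic genus one. In the second chart its equation is
\[ z^2+(\beta t'+\alpha t'^2)z=1-t'. \]
It contains the points $R_1=(0,0)$ and $Q=(1,0)$ of the first chart.

\begin{lemma}\label{lem-first}
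There are $\alpha\neq 0$ and $\beta$ such that $b\neq0$, the curve $\Gamma_1$ is
smooth, and the order $n_1$ of $\cO_{\Gamma_1}(Q-R_1)$ is divisible by $p$ and
is not a power of $p$.
\end{lemma}

\begin{proof}
The functions
\[ u=\frac{\alpha(y+\alpha+\beta t)}{t^2},\qquad v=\frac{\alpha u}{t} \]
identify a dense open subset of $\Gamma_1$ with a dense open subset of the cubic
\begin{equation}\label{eq-weier}
v^2+\beta uv-\alpha v=u^3-\alpha^2u.
\end{equation}
If the cubic is smooth, then $\Gamma_1$ is isomorphic to it, since both have
arithmetic genus one. The point $R_1$ goes to the origin of the group law. Let
$S=(0,0)$. The line $v=\alpha u$ meets the cubic where
$u^2(u-\alpha(\alpha+\beta))=0$, that is, in the divisor $2S+Q$. Hence $n_1$ is
the order of the point $2S$.

Every pair $(A,S)$ consisting of an elliptic curve and a point with $2S\neq0$
and $3S\neq0$ occurs in this way. Indeed, choose an equation
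\[ v^2+c_1uv+c_3v=u^3+c_2u^2+c_4u \]
with $S=(0,0)$. Adding a multiple of $u$ to $v$ makes $c_2=0$. The two conditions
on $S$ then say that $c_3\neq0$ and $c_4\neq0$. After scaling the coordinates we
have $c_4=-c_3^2$, which is the form (\ref{eq-weier}).

The polynomial $b(\alpha,\beta)$ is nonzero in every characteristic. On each
component of $\{b=0\}$ the $j$-invariant of (\ref{eq-weier}), where defined, is
either constant or has finite fibers. Choose an ordinary elliptic curve $A$ whose
$j$-invariant is none of these constants. Then only finitely many $S\in A$ can
give $b=0$. We take for $S$ a point of order $p^2l$, where $l$ is a sufficiently
large prime.
\end{proof}

From now on $\alpha$ and $\beta$ are as in the lemma. Fix also $\lambda\in k$
with $(\lambda-1)^2\neq4$, and let $\Gamma_2\subset\PP^2$ be the cubic with affine
equation
\[ g(s,t)=s(s-1)^2+(t-1)(s-1)(\lambda s-1)+s(t-1)^2. \]

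\begin{lemma}\label{lem-second}
The cubic $\Gamma_2$ is irreducible, with a node at $(1,1)$. If $Q'$ and $Q''$
are distinct smooth points, then the order of $\cO_{\Gamma_2}(Q'-Q'')$ is finite,
greater than one and prime to $p$.
\end{lemma}

\begin{proof}
The quadratic part of $g$ at $(1,1)$ has discriminant $(\lambda-1)^2-4\neq0$.
The substitution $t-1=(s-1)\tau$ turns $g$ into
$(s-1)^2\bigl(s(\tau^2+\lambda\tau+1)-\tau\bigr)$. The last factor is irreducible,
and $s-1$ does not divide $g$, so $g$ is irreducible. The smooth locus of an
irreducible nodal cubic is identified with $\Pic^0\cong k^\times$, and every
element of $k^\times$ has finite order prime to $p$.
\end{proof}

\section{Surfaces and divisors}

We now place both curves on one surface. Let
\[ G(t,x)=t^3g(x/t,t)=x^3+a_2(t)x^2+a_4(t)x+t^3(t-1). \]
Here $\deg a_2\leq2$, and $a_4$ is monic of degree four. For a polynomial $a(t)$
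of degree at most one, put
\[ F=y^2+(a(t)x+\alpha+\beta t)y-G(t,x). \]
Homogenizing with $t=t_1/t_0$ gives a sextic $Y=Y_a$ in $\PP(1,1,2,3)$, where the
coordinates are $(t_0,t_1,x,y)$. On the chart $t_1\neq0$ we use
$(t',x',y')=(1/t,x/t^2,y/t^3)$. Let $P_1$ and $P_2$ be the origins of the charts
$t_0\neq0$ and $t_1\neq0$.

Since $F_y(P_1)=\alpha\neq0$, the surface is smooth at $P_1$, with local
coordinates $t,x$. There $y$ is a unit times $G$, and so has multiplicity three.
Since $a_4$ is monic, the surface is also smooth at $P_2$, with local coordinates
$t',y'$, and
\begin{equation}\label{eq-P2}
x'=(\text{unit})\cdot\bigl(y'^2+(\beta t'^2+\alpha t'^3)y'-t'^2(1-t')\bigr).
\end{equation}
Thus $x'$ has multiplicity two at $P_2$.

Let $X=X_a$ be the blowup of $Y_a$ at $P_1$ and $P_2$. Let $D_1$ and $D_2$ be the
strict transforms of $\{x=0\}$ and $\{y=0\}$. Setting $z=y'/t'$ in (\ref{eq-P2})
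identifies $D_1$ with $\Gamma_1$. Setting $s=x/t$ identifies $D_2$ with
$\Gamma_2$: the coordinates $(s,t)$ and $(x',t')=(s/t,1/t)$ are those of two
standard charts of $\PP^2$, and these charts cover $\Gamma_2$. The Cartier
divisor $\{x=0\}$ is smooth away from $P_2$, so $Y_a$ is smooth along it for
every $a$.

\begin{proposition}\label{prop-surface}
For $a$ in a dense open subset of $k^2$, the surface $Y_a$ is a smooth del Pezzo
surface of degree one, and $X_a$ is the blowup of $\PP^2$ at ten distinct points.
\end{proposition}

\begin{proof}
The only point of $Y$ outside the two charts is $(0:0:1:1)$, and it is smooth.
A singular point of $Y$ on $\{y=0\}$ must be singular on that curve. Having
treated $P_1$, we are left with the node $t=x=1$. There $F_y=a(1)+\alpha+\beta$,
which is nonzero for general $a$.

Consider a singular point with $xy\neq0$ in the chart $t_0\neq0$. The equations
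$yF_y=F$ and $xF_x=F$ give
\[ y^2=-G,\qquad (\alpha+\beta t)y=2G-xG_x. \]
They do not involve $a$. Eliminating $y$ gives a monic equation of degree six in
$x$, so their solution set has dimension at most one. At a solution with
$xy\neq0$, the equations $F=F_t=0$ determine the value and the derivative of $a$,
and hence $a$ itself. The same argument applies in the other chart. It follows
that $Y_a$ is smooth for general $a$. By adjunction $-K_Y=\cO_Y(1)$, so $Y$ is a
del Pezzo surface of degree one. It is therefore the blowup of $\PP^2$ at eight
distinct points, no three collinear \cite[III.3]{Kollar}.

Let $e_1,\ldots,e_8$ be the exceptional curves. We need to choose them so that
they avoid $P_1$ and $P_2$. Let $l_{ij}$ be the strict transform of the line
through the $i$-th and $j$-th points, and call $\{i,j\}$ bad if $l_{ij}$ contains
$P_1$ or $P_2$. Curves $l_{ij}$ with a common index are disjoint, so each index
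belongs to at most two bad pairs. Hence each $i$ lies in a triple $\{i,j,h\}$
containing no bad pair. If $e_i$ contains $P_1$ or $P_2$, the quadratic
transformation at such a triple replaces $e_i,e_j,e_h$ by $l_{jh},l_{ih},l_{ij}$.
This lowers the number of exceptional curves containing $P_1$ or $P_2$, and we
repeat until there are none.
\end{proof}

For the rest of this section assume that $Y_a$ is smooth. The multiplicities
found above give
\[ D_1\sim-2K_Y-E_1-2E_2,\qquad D_2\sim-3K_Y-3E_1-E_2, \]
where we omit pullbacks from the notation. Hence $D_1^2=D_2^2=-1$ and
$D_1\cdot D_2=1$. The two curves meet transversally at the point $Q$ where $t=1$
and $x=y=0$. The divisor $C=D_1+D_2$ is nef, with $C^2=0$ and $K_X\cdot C=2$, so
its arithmetic genus is two.

We use the rational functions $x$ and $w=y/t^3$, which are local coordinates at
$Q$. If $\Phi$ is the strict transform of $\{t_1=0\}$, then
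$\operatorname{div}(w)=D_2+E_2-3\Phi$ and $\Phi\cdot D_2=0$. So $w$ is regular in
a neighborhood of $D_2$. The line bundle $\cO_{D_2}(-D_2)$ has degree one on an
integral curve of arithmetic genus one. Consequently
\begin{equation}\label{eq-D2}
H^1(D_2,\cO_{D_2}(-D_2))=0,\qquad H^0(\cO_{2D_2})=k\oplus kw.
\end{equation}

\subsection{The normal bundle}

Let $N=\cO_C(C)$. The function $w$ shows that $N|_{D_2}=\cO_{D_2}(Q-R_2)$, where
$R_2=D_2\cap E_2$. By Lemma~\ref{lem-second}, its order $n_2$ is greater than one
and prime to $p$. By (\ref{eq-P2}), the function $x=x'/t'^2$ is regular near
$D_1$, where its divisor is $D_1+E_1$. Thus
\begin{equation}\label{eq-D1}
\cO_{D_1}(-D_1)=\cO_{D_1}(R_1),\qquad N|_{D_1}=\cO_{D_1}(Q-R_1),
\end{equation}
and $N|_{D_1}$ has order $n_1$. As the components meet only once, $N$ has order
\[ n=\operatorname{lcm}(n_1,n_2). \]
The integer $n/p$ is a multiple of $n_2$ but not of $n_1$.

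\begin{lemma}\label{lem-cohomology}
\leavevmode
\begin{enumerate}[(a)]
\item If $N^{-j}$ has a nonzero section, then $n$ divides $j$ and the section
vanishes nowhere.
\item For every power $q$ of $p$, the $q$-th power map
$H^1(C,N^{-1})\to H^1(C,N^{-q})$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
On each component, a section of a line bundle of degree zero vanishes everywhere
or nowhere. Since $C$ is connected, this proves (a).

Neither $n_1$ nor $n_2$ divides $q$. So $N^{-q}$ is nontrivial of degree zero on
each $D_i$, and has no cohomology there. The sequence
\[ 0\to N^{-q}\to N^{-q}|_{D_1}\oplus N^{-q}|_{D_2}\to N^{-q}|_Q\to0 \]
now identifies $H^1(C,N^{-q})$ with the fiber $N^{-q}|_Q$. The same holds for
$q=1$. Under these identifications the map in (b) is the $q$-th power map between
the fibers, which is injective.
\end{proof}

\section{The method of Totaro}

In this section we reduce the main theorem to a computation at the point $Q$.
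The first proposition adapts the obstruction argument of \cite{Totaro09} to our
reducible curve. We write $\cI=\cO_X(-C)$.

\begin{proposition}\label{prop-propagate}
Assume that $Y_a$ is smooth and that $\cO_X(nC)$ is nontrivial on $2C$. Then $C$
is not semiample.
\end{proposition}

\begin{proof}
We prove the following statement by induction on $e\geq0$:
\begin{equation}\label{eq-claim}
\cO_X(nrp^eC)\text{ is nontrivial on }(p^e+1)C
\text{ for every $r>0$ prime to $p$.}
\end{equation}

Put $q=p^e$. We first show that $H^0(\cO_{qC})=k$. Otherwise there is a nonzero
function $h$ on $qC$ vanishing on $C$. Let $i$ be maximal such that $h$ is a
section of $\cI^i/\cI^q$, so that $0<i<q$. By Lemma~\ref{lem-cohomology}(a), the
image of $h$ in $\cI^i/\cI^{i+1}=N^{-i}$ vanishes nowhere, and $i=nr'p^{e'}$ with
$r'$ prime to $p$. Thus $h$ trivializes $\cO_X(-iC)$ on $(q-i)C$. Because $p$
divides $n$, the number $p^{e'+1}$ divides $i$. It is then smaller than $q$, and
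so divides $q$ as well. Hence $e'<e$ and $q-i\geq p^{e'+1}\geq p^{e'}+1$. This
contradicts (\ref{eq-claim}) for $e'$.

It follows that the sequence
\[ 0\to N^{-q}\to\cO_{(q+1)C}^\times\to\cO_{qC}^\times\to 1,
\qquad \text{with first map } \sigma\mapsto1+\sigma, \]
identifies $H^1(C,N^{-q})$ with the kernel of $\Pic((q+1)C)\to\Pic(qC)$. Since
$\cO_X(nC)$ is trivial on $C$, it has transition functions $1+\sigma_{ij}$ near
$C$ with $\sigma_{ij}\in\cI$. The class $\sigma\in H^1(C,N^{-1})$ of the
$\sigma_{ij}$ is nonzero by assumption. On $(q+1)C$, the transition functions of
$\cO_X(nrqC)$ are $1+r\sigma_{ij}^q$. Their class $r\sigma^q$ is nonzero by
Lemma~\ref{lem-cohomology}(b). This proves (\ref{eq-claim}).

If $|jC|$ were base point free for some $j>0$, its general member would be
disjoint from $C$. Then $\cO_X(njC)$ would be trivial in a neighborhood of $C$,
contrary to (\ref{eq-claim}).
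\end{proof}

\subsection{The first obstruction}

Consider the nowhere vanishing vector field
\[ \partial=f_y\,\partial_t-f_t\,\partial_y \]
on $D_1=\Gamma_1$, and the dual form $\omega=dt/f_y$. The surface $X_a$ is smooth
along $D_1$ for every $a$, and the first formula in (\ref{eq-D1}) remains valid.
So we have an exact sequence
\[ 0\to\cO_{D_1}(R_1)\,dx\to\Omega_{X_a}|_{D_1}\to\Omega_{D_1}\to0. \]
As $h^0(\cO_{D_1}(R_1))=1$ and $h^1(\cO_{D_1}(R_1))=0$, the form $\omega$ lifts to
a section $\theta_a$ of $\Omega_{X_a}|_{D_1}$, unique up to adding a constant
multiple of $dx$. Near $Q$ we can write
\[ \theta_a=\frac{dw}{\partial w}+h_a\,dx, \]
where $\partial w$ is the derivative of $w|_{D_1}$ along $\partial$, and $h_a$ is
a function on $D_1$ regular at $Q$.

\begin{definition}
Let $o(a)=(\partial h_a)(Q)\in k$. It does not depend on the choice of $\theta_a$.
\end{definition}

\begin{proposition}\label{prop-obstruction}
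Assume that $Y_a$ is smooth. If $\cO_X(nC)$ is trivial on $2C$, then $o(a)=0$.
\end{proposition}

\begin{proof}
Choose local equations $c_i$ for $C$. A trivialization on $2C$ is represented by
local units $u_i$ on $X$ such that
\[ u_i/u_j\equiv(c_i/c_j)^n \pmod{\cI^2}. \]
Since $p$ divides $n$ and $d(\cI^2)\subset\cI\,\Omega_X$, the forms $du_i/u_i$
glue to a section $\theta$ of $\Omega_X|_{D_1}$. Its image in $\Omega_{D_1}$ is
nonzero. Otherwise each $u_i|_{D_1}$ would be a $p$-th power, and the $p$-th roots
would trivialize $N^{n/p}$ on $D_1$, whereas $n_1$ does not divide $n/p$. Thus we
may take $\theta_a$ to be a nonzero multiple of $\theta$. Let $u$ be one of the
$u_i$ defined at $Q$. Taking partial derivatives in the coordinates $x,w$, we need
to show that
\begin{equation}\label{eq-mixed}
\partial_w\bigl(u^{-1}\partial_xu\bigr)(Q)=0.
\end{equation}

We read this off from the other component. The line bundle $\cO_X((n/p)C)$ is
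trivial on $D_2$, and hence on $2D_2$ by the vanishing in (\ref{eq-D2}). The
$p$-th power of a trivialization differs from $(u_i)$ by a global unit on $2D_2$.
By (\ref{eq-D2}) again, near $Q$ we have
\[ u\equiv v^p(1+\kappa w)\pmod{w^2} \]
for a unit $v$ and some $\kappa\in k$. Therefore $u^{-1}\partial_wu$ is equal to
the constant $\kappa$ along $\{w=0\}$, and $\partial_x(u^{-1}\partial_wu)$
vanishes at $Q$. Since $du/u$ is closed, this is (\ref{eq-mixed}).
\end{proof}

\section{Proofs of the theorems}

It remains to find a polynomial $a$ with $o(a)\neq0$. We do this by computing how
$o(a)$ varies in one direction.

\begin{lemma}\label{lem-variation}
There is a nonzero polynomial $\ell(t)$ of degree at most one such that
\[ o(a+c\ell)=o(a)-cb\qquad\text{for all $a$ and all }c\in k. \]
\end{lemma}

\begin{proof}
Consider the vector field $\xi=U\partial_t+(Vy+W)\partial_y$, where
\[ U=-\alpha\beta+(b-3)t+6t^2,\qquad V=2b-3+12t,\qquad W=3\beta t^2. \]
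It is regular on all of $T$, because
\[ \xi(t')=-U/t^2,\qquad \xi(z)=(V-2U/t)z+3\beta \]
are polynomials in $t'$ and $z$. From the definition of $b$ we get
\[ U\cdot(4t-3)-2V\cdot t(t-1)=3\beta(\alpha+\beta t). \]
This identity gives
\begin{equation}\label{eq-xi}
\xi(f)=2Vf+\ell y,\qquad \ell=\beta U-(\alpha+\beta t)V+2W.
\end{equation}
The coefficient of $t^2$ in $\ell$ is $6\beta-12\beta+6\beta=0$, so
$\deg\ell\leq1$.

Let $\cD_a$ be the first order neighborhood of the strict transform of $\{x=0\}$
in $\Bl_{P_2}Y_a$. By (\ref{eq-P2}), it is the subscheme of
$T\times\operatorname{Spec}k[x]/(x^2)$ defined by
\[ f+x(ay-a_4)=0 \]
in the first chart, and by this equation divided by $t^4$ in the second. By
(\ref{eq-xi}), the automorphism that acts on functions as $1+cx\xi$ restricts to
an isomorphism $\phi:\cD_{a+c\ell}\to\cD_a$. It preserves $x$ and is the identity
on $D_1$. After blowing up $P_1$, local coordinates at $R_1$ are $t$ and $x/t$.
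Hence
\[ \Omega_{X_a}|_{D_1}=\Omega_{\cD_a}|_{D_1}+\cO_{D_1}(R_1)\,dx \]
as sheaves of rational sections, and we may take
$\theta_{a+c\ell}=\phi^*\theta_a$. Along $D_1$ we have
$\phi^*dw=dw+c\,\xi(w)\,dx$, so
\[ h_{a+c\ell}=h_a+c\,\frac{\xi(w)}{\partial w}. \]

At $Q$ we have $\partial t=\alpha+\beta$ and $\partial y=1$. In particular, $y$ is
a local parameter on $D_1$. Along $D_1$ near $Q$, the vector field
$\xi-(\xi(y)/\partial y)\,\partial$ kills $y$ and sends $f$ to $\ell y$. So it is
equal to $(\ell y/f_t)\,\partial_t$, and it sends $w=y/t^3$ to a multiple of
$y^2$. It follows that
\[ \frac{\xi(w)}{\partial w}\equiv\frac{\xi(y)}{\partial y}
=\frac{Vy+W}{4t^3-3t^2-\beta y}\pmod{y^2}. \]
Applying $\partial$ to the last fraction and evaluating at $Q$, we get
\[ (2b+9)+6\beta(\alpha+\beta)-3\beta\bigl(6(\alpha+\beta)-\beta\bigr)
=2b-3(3\beta^2+4\alpha\beta-3)=-b. \]
This proves the formula. Since $b\neq0$, the formula forces $\ell\neq0$.
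\end{proof}

We also need a standard consequence of the Hodge index theorem.

\begin{lemma}\label{lem-pencil}
Let $L$ be a nef divisor with $L^2=0$ on a smooth projective rational surface.
If $h^0(jL)\geq2$ for some $j>0$, then $L$ is semiample.
\end{lemma}

\begin{proof}
The moving part $M$ of $|jL|$ is nonzero and nef, and $L\cdot M=0$. Hence $M$ is
numerically, and so $\QQ$-linearly, equivalent to a positive multiple of $L$.
Then $M^2=0$, and $|M|$ has no base points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We begin with (2). Take a line of direction $\ell$ that meets the open set of
Proposition~\ref{prop-surface}. By Lemma~\ref{lem-variation}, the function $o$ has
only one zero on this line. So we can choose $a$ in the open set with
$o(a)\neq0$. By Propositions~\ref{prop-obstruction} and \ref{prop-propagate}, the
nef divisor $C$ on $X_a$ is not semiample. Lemma~\ref{lem-pencil} gives
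$h^0(jC)=1$ for all $j\geq0$.

For (1), let $X$ be a rational surface of Picard number at most ten. Then
$K_X^2\geq0$, and by Riemann--Roch there is a curve $B\in|-K_X|$. Let $L$ be a
nonzero nef class. If $L^2>0$, then $L$ is semiample by Artin's theorem (see
\cite[Corollary 0.3]{Keel99}). Suppose that $L^2=0$. We have $K_X\cdot L\leq0$ and
\[ h^0(jL)=1-\tfrac{j}{2}K_X\cdot L+h^1(jL)\qquad(j>0). \]
If $K_X\cdot L<0$, then Lemma~\ref{lem-pencil} applies. If $K_X\cdot L=0$, then
$L$ is numerically trivial on $B$, so $\cO_B(jL)\cong\cO_B$ for some $j>0$
\cite[Lemma 2.16]{Keel99}. As $H^2(jL+K_X)=0$, the group $H^1(jL)$ surjects onto
$H^1(\cO_B)$. The latter is nonzero because $\omega_B\cong\cO_B$. So
Lemma~\ref{lem-pencil} applies in this case too.
\end{proof}

For Theorem~\ref{thm-rees} we need to exclude irrational boundary rays.

\begin{lemma}\label{lem-rational}
On a smooth projective rational surface $X$ with $K_X^2\geq0$, every nef real
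class $P$ with $P^2=0$ is a real multiple of a rational class.
\end{lemma}

\begin{proof}
We use induction on the Picard number. Since $-K_X$ is effective,
$K_X\cdot P\leq0$. If equality holds, then $P$ is a multiple of $K_X$ by the Hodge
index theorem. Otherwise the cone theorem \cite[III.1]{Kollar} gives an
irreducible curve $\Gamma$ with $K_X\cdot\Gamma<0$ such that $P-\epsilon\Gamma$ is
pseudoeffective for some $\epsilon>0$. Then $P\cdot\Gamma=0$. If $\Gamma^2\geq0$,
the class $P$ is a multiple of $\Gamma$. If not, $\Gamma$ is a $(-1)$-curve and
$P$ is pulled back from its contraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rees}]
Let $X$ be the blowup of the points $q_i$, let $H$ be the pullback of a line, and
let $Z$ be the sum of the exceptional curves with coefficients $m_i$. Then
\[ R_s(I)=\bigoplus_{d,j\geq0}R_{d,j},\qquad R_{d,j}=H^0(X,dH-jZ). \]

Assume that $r\leq9$. Let $\gamma>0$ be the largest $\tau$ for which $H-\tau Z$
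is pseudoeffective. For $0\leq\tau\leq\gamma$, write $H-\tau Z=P_\tau+N_\tau$ for
the Zariski decomposition \cite{Zariski}. Each coefficient of $N_\tau$ is a
nonnegative convex function of $\tau$ that vanishes at $0$, and so is
nondecreasing. The support of $N_\tau$ is negative definite, hence it changes only
finitely often. On an open interval where the support is constant, the
orthogonality conditions show that $N_\tau$ is an affine function of $\tau$ with
rational coefficients. By uniqueness of the decomposition, the same formula holds
at the endpoints. Thus $N_\tau$ is piecewise affine, with finitely many
breakpoints in $(0,\gamma)$, all rational.

The number $\gamma$ is rational as well. On the last interval write
$P_\tau=P'+\tau P''$ with $P',P''$ rational. We have $P_\gamma^2=0$, so
$P_\gamma$ lies in a rational isotropic subspace by Lemma~\ref{lem-rational}. If
$\gamma$ were irrational, both $P'$ and $P''$ would lie in this subspace. This is
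impossible, because $P_\tau^2>0$ for $\tau<\gamma$.

The degrees $(d,j)$ with $R_{d,j}\neq0$ therefore lie in finitely many
two-dimensional rational cones, on each of which the Zariski decomposition is
linear. Fix one such cone. By Theorem~\ref{thm-main}(1), there are lattice points
$\delta_1,\delta_2$ on its two rays whose positive parts $M_1,M_2$ are integral
and base point free. The algebra
\[ \bigoplus_{i_1,i_2\geq0}R_{i_1\delta_1+i_2\delta_2}
\cong\bigoplus_{i_1,i_2\geq0}H^0(X,i_1M_1+i_2M_2) \]
is finitely generated by a theorem of Zariski (see \cite[Lemma 2.8]{HuKeel}). The
part of the domain $R_s(I)$ with degrees in the cone is a finite module over it.
Indeed, it is a sum over finitely many cosets of
$\mathbb{Z}\delta_1+\mathbb{Z}\delta_2$, and each summand is isomorphic to an
ideal. Hence $R_s(I)$ is finitely generated.

Now take the ten points of Theorem~\ref{thm-main}, so that $C\sim15H-Z$. As $C$
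is nef and $C\cdot(dH-jZ)=15(d-15j)$, the space $R_{d,j}$ is zero for $d<15j$.
The space $R_{15j,j}$ is spanned by the $j$-th power of the equation $\zeta$ of
$C$. If $R_s(I)$ were Noetherian, it would have finitely many bihomogeneous
generators. A monomial in these of degree $(15j+1,j)$ is a scalar times the
product of a single generator and a power of $\zeta$. So $\dim R_{15j+1,j}$ would
be bounded independently of $j$. However, Riemann--Roch gives
\[ \dim R_{15j+1,j}=h^0(jC+H)\geq14j+3. \]
Thus $R_s(I)$ is not Noetherian.
\end{proof}

\end{document}
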